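\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,algorithm,algpseudocode}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Regional Participation with One Coin Toss:\\ Optimal Priority Lists and the Limits of Tractability\\ in Pooled Organ Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pooled transplant waiting list is sustainable only if no region prefers to operate alone.
For $K$ equally impatient and equally compatible patient classes and $L$ participation constraints, Okada (2026) computes a nearly optimal, nearly feasible priority list with a lottery at registration.
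We show that the exact optimum is attained by a list that splits at most $L$ classes, each into two tiers.
Neither the number of split classes nor the total of $K+L$ tiers can be reduced.
We compute such a list to accuracy $\epsilon$ in time polynomial in the binary input length and $\log(1/\epsilon)$, removing both a Slater condition and a pseudo-polynomial dependence on market size.
For regional constraints and regional welfare weights, the computed policy violates no constraint at all.
These results allow any number of organ kinds with different compatibility probabilities.
They do not extend to heterogeneous patients.
If a single class has a different abandonment rate, has a different compatibility probability, or cannot use one of two organ kinds, then priority lists can be suboptimal and the problem is \#P-hard.
\end{abstract}

\noindent{\small\textbf{Keywords:} Organ allocation; Participation constraints; Queues with abandonment; Polymatroids; Priority lists; Computational complexity}

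\section{Introduction}
Sharing organs across regions reduces waste, because an organ that suits nobody nearby may suit a patient elsewhere.
It also moves organs away from regions with a good supply.
A planner who needs the consent of those regions must maximize welfare while giving each of them at least what it would obtain alone.
The solution must also be simple enough to publish and administer.

\citet{okada} formulates this problem in a queue with $K$ patient classes and $L$ linear constraints.
His Constrained Pareto Frontier Search (CPFS, his Theorem 2) returns a mixture of a set $\mathcal S$ of priority rankings that loses at most $\epsilon$ in welfare and violates the constraints by at most $\epsilon$.
His Theorem 3 converts the mixture into one priority list with at most $K|\mathcal S|^3$ tiers, where the bound on $|\mathcal S|$ grows like $L^2\log(1/\epsilon)$.
CPFS needs a Slater margin.
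Its running time is polynomial in the ratio of arrival to abandonment rates, which exceeds $10^5$ in his calibration and can be exponential in the input length.
The analysis assumes one organ type, a common compatibility probability and a common abandonment rate, and he leaves open whether any of these can be relaxed.

This paper determines how simple an optimal list can be, and how far efficient computation extends.
The main result, Theorem \ref{thm:main}, shows that the exact optimum over all history-dependent policies is attained by a list in which at most $L$ classes face a lottery, and each lottery is one toss of a biased coin.
The list has at most $K+L$ tiers, whatever the accuracy.
It can be computed to accuracy $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$, with no Slater condition.
In the regional problem with $R$ regions, $K+R-1$ tiers suffice, and participation can be guaranteed exactly (Corollary \ref{cor:regional}).
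Both tier bounds are sharp (Proposition \ref{prop:lower}).

The natural next step would be the same theorem for arbitrary patient classes.
Theorem \ref{thm:hard} shows that this is false.
Differences among organs are harmless when they affect all patients alike, but a single exceptional patient class destroys the optimality of lists and makes the problem \#P-hard.

Section \ref{sec:index} extends Okada's index theorem to class-dependent compatibility under a weaker ordering condition.
Section \ref{sec:region} uses it to describe the Pareto frontier and to implement each of its points with two tiers per class.
Section \ref{sec:algorithm} solves the constrained problem, and Section \ref{sec:limits} gives the hardness results.

\section{Related Literature}
The model, the notion of a tier list and its representation by intervals are due to \citet{okada}.
Conditions for the optimality of static priorities in queues with abandonment go back to \citet{down} and \citet{bhulai}.
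When all patients are compatible with all organs, the conditions of our Theorem \ref{thm:index} reduce to theirs for equal service rates.

Describing achievable performance by a polymatroid is a classical method \citep{fg,sy}.
\citet{bpt} show for branching bandits that $L$ side constraints can be met by randomizing among $L+1$ priority policies.
Such a mixture is not a single list, and the conversion is what concerns us here.

That conversion resembles the construction of a signal with prescribed posterior means \citep{kms,absy}.
The closest result is that of \citet{cs}, who solve problems with a majorization constraint and linear side constraints by laminar partitions.
A laminar partition into $m$ sets uses at most $2m-1$ intervals, but one set may consist of $m$ of them.
Our Lemma \ref{lem:two} attains the same total with at most two intervals per set.

For general matching networks, \citet{aas} give an approximation scheme when the number of queues is fixed.
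\citet{yv} prove NP-hardness at a constant relative error, using a growing number of types on both sides.
Our hardness result needs high precision, but it uses only one or two organ kinds and one exceptional patient class.
Reading a count from the curvature of an optimal value is an idea from stochastic programming \citep{hkw}.

\section{Model}
\subsection{Setup and Notation}
A class $i\in[K]=\{1,\dots,K\}$ is a pair $(r,\theta)$ of a region $r\in\R$ and a patient type $\theta$.
Its patients arrive at Poisson rate $\lambda_i>0$, abandon after exponential times of rate $d_i>0$, and value a transplant at $v_i=v_\theta>0$.
Organs of kind $o\in\mathcal O$ arrive at Poisson rate $\mu_o>0$ and must be allocated at once or discarded.
Each kind is recovered in one region, and every region has at least one kind.
An organ of kind $o$ is compatible with each waiting class-$i$ patient with probability $\rho_{io}$.
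All these random elements are independent, and the system starts empty.

We write $q$ for the vector of queue lengths, $e_i$ for a unit vector, and $C$ for the set of classes that have a patient compatible with the arriving organ.
For a vector $y$, let $y(G)=\sum_{i\in G}y_i$.
Put $\Lambda=\lambda([K])$, $\mu=\sum_o\mu_o$, $\bar v=\max_iv_i$ and $\underline v=\min_iv_i$.

\subsection{Policies and Average Utility}
A policy may randomize and may use the whole past, including the kind and the compatibilities of the current organ.
It is \emph{stationary} if it depends only on $q$, $C$ and the organ kind.
If $X_i(t)$ counts class-$i$ transplants up to time $t$, the throughput and the average utility of class $i$ are
\[
x_i=\liminf_{t\to\infty}E[X_i(t)]/t,\qquad u_i=v_ix_i/\lambda_i .
\]
Thus $u=Vx$ with $V=\mathrm{diag}(v_i/\lambda_i)$.

\begin{definition}[Tier lists and coin lists]
A \emph{tier list} is a ranking of finitely many tiers, each holding a positive share of one class.
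At registration a patient draws a tier of their class according to the shares.
Each organ goes to the highest tier with a compatible patient.
A class with more than one tier is \emph{split}.
A \emph{coin list} has at most two tiers per class, and an \emph{index policy} has one.
\end{definition}

The queues are dominated by those of the system without organs, which are independent $M/M/\infty$ queues.
Hence $E[q_i(t)]\le\lambda_i/d_i$, stationary policies and tier lists are ergodic, and for them the lower limit above is a limit.

\subsection{Scope of the Assumptions}
Sections \ref{sec:region} and \ref{sec:algorithm} assume that patients are homogeneous apart from their values and regions.
\begin{assumption}\label{as:hom}
For all $i$ and $o$, $d_i=d$ and $\rho_{io}=\rho_o\in(0,1]$.
\end{assumption}
The setting of CPFS is the special case in which all $\rho_o$ are equal.
In statements about computation, the data are rational numbers written in binary, and time counts bit operations.

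\section{Optimality of Index Policies}\label{sec:index}
For weights $w\ge0$, put $b_i=w_iv_i/\lambda_i$, so that $w^\top u=\sum_ib_ix_i$.
The utilitarian weights are $w_i=\lambda_i$.

\begin{theorem}\label{thm:index}
Suppose that for all $i<j$ and all $o$,
\begin{equation}\label{eq:order}
b_i\ge b_j,\qquad b_id_i\ge b_jd_j,\qquad \rho_{io}\le\rho_{jo}.
\end{equation}
Then the index policy with ranking $1,\dots,K$ maximizes $w^\top u$ over all policies.
\end{theorem}
Appendix \ref{app:index} gives the proof.
Theorem 1 of \citet{okada} assumes $b_i\ge b_j$, $d_i\ge d_j$ and a common $\rho$, and compares stationary policies.
Section \ref{sec:limits} shows that none of the three conditions in \eqref{eq:order} can be dropped.

\section{Achievable Region and Coin Lists}\label{sec:region}
\subsection{Throughput under Tier Lists}
Let Assumption \ref{as:hom} hold.
If a group of patients with arrival rate $\lambda$ has top priority, its size is a birth--death chain with birth rate $\lambda$ and death rate
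\[
D(n)=dn+\sum_o\mu_o\bigl(1-(1-\rho_o)^n\bigr).
\]
Let $N$ have its stationary law, $\Pi_n\propto\prod_{m=1}^n\lambda/D(m)$.
The throughput of the group is $\T(\lambda)=\lambda-dE[N]$.

A tier list is the same as a division of $[0,\Lambda]$ into labelled intervals, highest tier on the left, in which the intervals of class $i$ have total length $\lambda_i$.
For a function $F$, the \emph{$F$-throughput} of a class is the sum of $F(b)-F(a)$ over its intervals $[a,b]$.

\begin{lemma}\label{lem:T}
(a) The throughput of a class under a tier list is its $\T$-throughput.
(b) Every policy satisfies $x(G)\le\T(\lambda(G))$ for all $G\subseteq[K]$.
(c) $\T$ is strictly concave and $1$-Lipschitz, and it increases from $\T(0)=0$ to the limit $\mu$.
\end{lemma}
Appendix \ref{app:T} derives this from Theorem \ref{thm:index}, following the arguments of \citet{okada}.

\subsection{Two Tiers per Class}
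The key step is a lemma on dividing an interval.

\begin{lemma}[Two intervals]\label{lem:two}
Let $F$ be continuous and concave on $[a,b]$.
Let lengths $\ell_1,\dots,\ell_m>0$ sum to $b-a$, and let real targets $x_i$ satisfy $x_1/\ell_1\ge\dots\ge x_m/\ell_m$ and
\begin{equation}\label{eq:prefix}
x([k])\le F\bigl(a+\ell([k])\bigr)-F(a)\quad(1\le k\le m),\qquad\text{with equality for }k=m.
\end{equation}
Choose $e\in\{1,m\}$.
Then $[a,b]$ can be divided so that class $e$ receives one interval, every other class receives at most two, and each class $i$ has total length $\ell_i$ and $F$-throughput $x_i$.
\end{lemma}
The proof, in Appendix \ref{app:two}, is a short recursion.
It moves part of the last class to the front until an inequality in \eqref{eq:prefix} becomes tight.
The tight inequality separates the first class from the last, so each can be kept in one piece on its own side.

Call $F:[0,\Lambda]\to\mathbb R$ \emph{admissible} if it is continuous and concave, $F(0)=0$, and it is not affine on any neighborhood of a point $\lambda(G)\in(0,\Lambda)$.
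In particular, $\T$ is admissible. Define
\[
\B(F)=\{x\in\mathbb R^K\mid x(G)\le F(\lambda(G))\text{ for all }G,\ \ x([K])=F(\Lambda)\}.
\]
A set $G$ is \emph{tight} at $x$ if its inequality holds with equality.

\begin{proposition}\label{prop:region}
Let $F$ be admissible.
\begin{enumerate}[(a)]
\item The $F$-throughput vector of every tier list lies in $\B(F)$.
\item If $x\in\B(F)$ has $p$ nonempty tight sets, then $x$ is the $F$-throughput vector of a coin list with at most $K-p$ split classes.
\item Every convex combination of throughput vectors of policies is dominated by a point of $\B(\T)$.
\end{enumerate}
\end{proposition}
See Appendix \ref{app:region}.
Thus $\B(\T)$ is the Pareto frontier of throughputs, and coin lists attain all of it.

\subsection{The Autarky Benchmark}
Order the types by decreasing value, with $v_{\theta+1}=0$ after the last type.
Let $\Lambda^r_\theta$ be the arrival rate of types $1,\dots,\theta$ in region $r$, and let $\Lambda^r$ be the total for the region.
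The regional utility is $u^r=\sum_\theta\lambda_{(r,\theta)}u_{(r,\theta)}/\Lambda^r$.
By Theorem \ref{thm:index} and Lemma \ref{lem:T}, the best that region $r$ can obtain alone is
\begin{equation}\label{eq:autarky}
u^r_{sep}=\frac1{\Lambda^r}\sum_\theta(v_\theta-v_{\theta+1})\,\T^r(\Lambda^r_\theta),
\end{equation}
where $\T^r$ is defined like $\T$ from the organs of region $r$ only.

\section{Constrained Optimization: Algorithm and Implementation}\label{sec:algorithm}
\subsection{Problem Formulation}
Given $0\ne w\in\mathbb R^K_+$, $M\in\mathbb R_+^{L\times K}$ and $c\in\mathbb R^L_+$ with $L\ge1$, consider
\[
(P)\qquad \OPT=\sup\{w^\top u(\sigma)\mid \sigma\text{ a policy},\ Mu(\sigma)\ge c\}.
\]
A \emph{Slater margin} is a number $s_0>0$ such that some policy has $Mu\ge c+s_0\mathbf 1$.
Put
\[
L^*=\operatorname{rank}\begin{pmatrix}w^\top\\ M\end{pmatrix}-1\ \le\ \min\{L,K-1\}.
\]
The \emph{regional problem} maximizes $\sum_rw^ru^r$, with $w^r\ge0$, subject to $u^r\ge u^r_{sep}$ for all $r$.
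It has $L^*=|\R|-1$, and $w^r=\Lambda^r$ gives utilitarian welfare.

\subsection{Evaluating the Throughput Function}
Summing the series for $\T$ term by term takes about $\lambda/d$ steps. This cost can be avoided.

\begin{lemma}\label{lem:eval}
$\T(\lambda)$ can be computed to additive error $\delta$ in time polynomial in $\log(1/\delta)$ and the encoding length of $\lambda$, $d$ and $(\mu_o,\rho_o)_o$.
\end{lemma}
See Appendix \ref{app:eval}.
The algorithm below uses $c$ only through approximations, so by this lemma it also accepts the autarky values \eqref{eq:autarky}.

\subsection{The Algorithm}
Algorithm \ref{alg} replaces $\T$ by a nearby piecewise-linear function $F$ that is exactly concave, and then works in exact rational arithmetic.
The grid that defines $F$ is never stored. Its values are computed when needed.

\begin{algorithm}[ht]
\caption{Coin-list optimization}\label{alg}
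\begin{algorithmic}[1]
\State \textbf{Input:} the model, $(w,M,c)$ and $\epsilon>0$.
\State Set $\eta=\epsilon/(3L)$, $\Gamma=(\|w\|_1+\sum_{\ell,k}M_{\ell k})\max_i(v_i/\lambda_i)$, $\delta=\eta/(4\Gamma)$ and $\chi=\delta/(4\Lambda^2)$. Choose a rational step $\zeta\le\delta/4$ that divides every $\lambda_i$.
\State For $z\in\zeta\mathbb Z\cap[0,\Lambda]$, let $\widehat\T(z)$ be within $\chi\zeta^2/4$ of $\T(z)$, with a fixed number of binary digits and $\widehat\T(0)=0$. Let $F$ interpolate $\widehat\T(z)-\chi z^2$ linearly.
\State Choose a rational $\hat c$ with $c-2\eta\mathbf 1\le\hat c\le c-\eta\mathbf 1$.
\State Maximize $(w^\top Vx,\ \mathbf 1^\top MVx,\ x_1,\dots,x_K)$ lexicographically over $\{x\in\B(F)\mid MVx\ge\hat c\}$. If this set is empty, report infeasibility.
\State \textbf{Output:} the coin list of Proposition \ref{prop:region}(b) for $F$ and the maximizer.
\end{algorithmic}
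\end{algorithm}

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:hom} hold and let $(P)$ be feasible.
\begin{enumerate}[(i)]
\item Some coin list with at most $L^*$ split classes, and hence at most $K+L^*$ tiers, solves $(P)$ exactly.
\item Algorithm \ref{alg} runs in time polynomial in the input length and $\log(1/\epsilon)$. It returns a coin list with at most $L^*$ split classes such that
\[
w^\top u\ge\OPT-\epsilon,\qquad\sum_{\ell=1}^L\bigl(c_\ell-(Mu)_\ell\bigr)^+\le\epsilon .
\]
\item Given a Slater margin $s_0$, such a list that satisfies every constraint strictly can be computed in time polynomial in the input length, $\log(1/\epsilon)$ and $\log(1/s_0)$.
\end{enumerate}
\end{theorem}
Appendix \ref{app:main} gives the proof.

Part (iii) alone does not give a polynomial algorithm for exact regional participation.
When all regions are overloaded, the gain from pooling, and hence $s_0$, can be exponentially small in $\Lambda/d$.
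In that case, however, autarky is nearly optimal.

\begin{corollary}\label{cor:regional}
Let Assumption \ref{as:hom} hold and $|\R|\ge2$.
In time polynomial in the input length and $\log(1/\epsilon)$, one can compute an $\epsilon$-optimal policy for the regional problem with $u^r\ge u^r_{sep}$ for every $r$.
The output is either a coin list with at most $|\R|-1$ split classes that strictly benefits every region, or autarky.
\end{corollary}
See Appendix \ref{app:regional}.

\subsection{Sharpness of the Tier Bounds}
\begin{proposition}\label{prop:lower}
The following hold even with a common compatibility probability.
\begin{enumerate}[(a)]
\item For all $1\le L<K$, there is an instance of $(P)$ in which every optimal tier list splits at least $L$ classes.
\item For all $R\ge2$, there is a utilitarian regional problem with $R$ regions and two types in which every optimal tier list has at least $K+R-1$ tiers.
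\end{enumerate}
\end{proposition}
See Appendix \ref{app:lower}.
In his example with two regions and four classes, \citet{okada} obtains seven tiers from his algorithm and exhibits a separate list with five.
Theorem \ref{thm:main} shows that five suffice for every regional problem of that size.
For his calibration with eleven regions, it gives at most $21$.

\section{The Limits of Tractability with Heterogeneous Patients}\label{sec:limits}
Consider three families of instances, each of which departs from Assumption \ref{as:hom} in one class $B$.
Every other class has $d_i=1$ and is compatible with every organ.
\begin{enumerate}[(H1)]
\item There is one organ kind. Class $B$ is always compatible, and $d_B=2$.
\item There is one organ kind. Class $B$ has compatibility probability $1/2$, and $d_B=1$.
\item There are two equally frequent organ kinds. Class $B$ is always compatible with the first and never with the second, and $d_B=1$.
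\end{enumerate}

\begin{theorem}\label{thm:hard}
In each of the three families the following hold, with utilitarian weights, arrival rates at most $1$ and values at most $2$.
\begin{enumerate}[(a)]
\item In some unconstrained instance, the supremum of welfare over all tier lists is below $\OPT$. In particular, no mixture of index policies is optimal.
\item Without constraints, it is \#P-hard to compute $\OPT$ to within $\epsilon$, where $\epsilon$ is given in binary.
\item With one constraint and a given Slater margin, it is \#P-hard to find a stationary policy that has welfare at least $\OPT-\epsilon$ and violates the constraint by at most $\epsilon$.
\end{enumerate}
\end{theorem}
Hardness is under polynomial-time Turing reductions.
In (c), a policy is presented as a program that computes its allocation probabilities in polynomial time.
Appendix \ref{app:hard} gives the proof.

Since $\lambda_i/d_i\le1$ in these instances, even the running time of CPFS is unattainable unless $\mathrm{FP}=\#\mathrm P$.
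This answers the question of \citet{okada} negatively for each of his three restrictions.

The instances in (a) have a class $A$ with value slightly above $v_B=1$, and all other values are at most $1/2$.
Rank those other classes last, by decreasing value.
In (H1), the ranking that starts with $B,A$ violates only the first condition of \eqref{eq:order}, and the one that starts with $A,B$ violates only the second.
In (H2), the ranking that starts with $A,B$ violates only the third.
None of them is optimal, so no condition of Theorem \ref{thm:index} can be dropped.

\section{Conclusion}
With homogeneous patients, each participation constraint costs at most one extra tier and one split class, and in the worst case it costs exactly that.
The list can be computed in polynomial time for markets of any size.
One exceptional class is enough to remove both the list structure and efficient computation.
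The hardness result concerns running times polynomial in $\log(1/\epsilon)$.
We do not determine whether heterogeneous patients with one organ kind admit an algorithm polynomial in the input length and $1/\epsilon$.

\begin{thebibliography}{99}
\bibitem[AmaniHamedani et~al.(2025)]{aas} A. AmaniHamedani, A. Aouad, and A. Saberi. 2025. Adaptive approximation schemes for matching queues. arXiv:2501.08775.
\bibitem[Arieli et~al.(2023)]{absy} I. Arieli, Y. Babichenko, R. Smorodinsky, and T. Yamashita. 2023. Optimal persuasion via bi-pooling. \emph{Theoretical Economics} 18.
\bibitem[Bertsimas et~al.(1995)]{bpt} D. Bertsimas, I. Paschalidis, and J. Tsitsiklis. 1995. Branching bandits and Klimov's problem: Achievable region and side constraints. \emph{IEEE Transactions on Automatic Control} 40.
\bibitem[Bhulai et~al.(2022)]{bhulai} S. Bhulai, H. Blok, and F. Spieksma. 2022. $K$ competing queues with customer abandonment: Optimality of a generalised $c\mu$-rule by the smoothed rate truncation method. \emph{Annals of Operations Research} 317.
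\bibitem[Candogan and Strack(2023)]{cs} O. Candogan and P. Strack. 2023. Optimal disclosure of information to privately informed agents. \emph{Theoretical Economics} 18.
\bibitem[Down et~al.(2011)]{down} D. Down, G. Koole, and M. Lewis. 2011. Dynamic control of a single-server system with abandonments. \emph{Queueing Systems} 67.
\bibitem[Federgruen and Groenevelt(1988)]{fg} A. Federgruen and H. Groenevelt. 1988. Characterization and optimization of achievable performance in general queueing systems. \emph{Operations Research} 36.
\bibitem[Gr\"otschel et~al.(1988)]{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. 1988. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.
\bibitem[Hanasusanto et~al.(2016)]{hkw} G. Hanasusanto, D. Kuhn, and W. Wiesemann. 2016. A comment on ``Computational complexity of stochastic programming problems''. \emph{Mathematical Programming} 159.
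\bibitem[Kleiner et~al.(2021)]{kms} A. Kleiner, B. Moldovanu, and P. Strack. 2021. Extreme points and majorization: Economic applications. \emph{Econometrica} 89.
\bibitem[Okada(2026)]{okada} G. Okada. 2026. Dynamic pooling and regional participation in deceased-donor organ allocation. arXiv:2609.18147.
\bibitem[Shanthikumar and Yao(1992)]{sy} J. G. Shanthikumar and D. Yao. 1992. Multiclass queueing systems: Polymatroidal structure and optimal scheduling control. \emph{Operations Research} 40.
\bibitem[Valiant(1979)]{valiant} L. Valiant. 1979. The complexity of computing the permanent. \emph{Theoretical Computer Science} 8.
\bibitem[Yan and Varma(2026)]{yv} C. Yan and S. M. Varma. 2026. Impatience makes matching NP-hard. arXiv:2611.20234.
\end{thebibliography}

\appendix
\section{Proof of Theorem \ref{thm:index}}\label{app:index}
Flow conservation gives, uniformly over policies,
\[
\sum_ib_iE[X_i(t)]=t\sum_ib_i\lambda_i-E\int_0^t\sum_ib_id_iq_i(s)\,ds+O(1).
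\]
It therefore suffices to show that the index policy minimizes the expected integral for every $t$.
We prove this even when all arrival times, classes and organ kinds in $[0,t]$ are revealed in advance.
There are then finitely many decisions, and by memorylessness the optimal remaining cost at any moment is a function $J$ of the queue vector.
We show by backward induction that, for all $q$,
\begin{equation}\label{eq:J}
0\le J(q+e_i)-J(q)\le b_i\ \text{ for all }i,\qquad J(q+e_j)\le J(q+e_i)\ \text{ for }i<j .
\end{equation}
These inequalities say that serving the first compatible class is optimal.
They hold at time $t$, where $J=0$.
They are preserved across a patient arrival, which only shifts the argument.

\emph{A period of length $s$ without arrivals.}
Let $J$ be the cost at the end of the period, and let $q'$ count the survivors of $q$.
The marginal cost of an extra class-$i$ patient at the start is
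\[
y_i(s)=b_i(1-e^{-d_is})+e^{-d_is}y_i(0),\qquad y_i(0):=E[J(q'+e_i)-J(q')].
\]
Hold the numbers $y_i(0)$ fixed and regard $y_i$ as a function of $s$.
It stays in $[0,b_i]$ and solves $y_i'=d_i(b_i-y_i)$.
For $i<j$, the inequality $d_j(b_j-y)\le d_i(b_i-y)$ holds at $y=0$ and $y=b_j$ by \eqref{eq:order}, and hence on $[0,b_j]$.
Therefore $(y_i-y_j)'\ge-d_i(y_i-y_j)$, and $y_i(0)\ge y_j(0)$ implies $y_i(s)\ge y_j(s)$.

\emph{An organ of kind $o$.}
Let $J$ be the cost after the decision, and condition on the compatible set $C$ of the patients in $q$.
With $e_0=0$, put $f_i=\min_{k\in C\cup\{0\}}J(q+e_i-e_k)$ for $0\le i\le K$.
By \eqref{eq:J}, $f_0\le f_i\le f_0+b_i$ for $i\ge1$, and $f_j\le f_i$ for $1\le i<j$. Also $f_0\le J(q)$.
The cost before the decision is $f_0$ in state $q$. In state $q+e_i$ it is
\[
(1-\rho_{io})f_i+\rho_{io}\min\{f_i,J(q)\}.
\]
This expression lies in $[f_0,f_0+b_i]$, is nondecreasing in $f_i$, and is nonincreasing in $\rho_{io}$.
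Averaging over $C$ gives \eqref{eq:J}. \qed

\section{Proofs for Homogeneous Patients}
\subsection{Proof of Lemma \ref{lem:T}}\label{app:T}
The tiers have independent Poisson arrivals, and the first $k$ tiers together form a group with top priority. Taking differences gives (a).
For (b), apply Theorem \ref{thm:index} with $b$ the indicator of $G$, and use (a).

For (c), take three classes with rates $(a,s,s)$, ranked $1,3,2$.
Parts (a) and (b) with $G=\{1,2\}$ give $\T(a)+\T(a+2s)-\T(a+s)\le\T(a+s)$.
The function $\T$ is real analytic on $[0,\infty)$, because $E[N]$ is a ratio of entire power series in $\lambda$ with positive denominator.
Hence $\T$ is concave.
Since $0<\T(\lambda)\le\min\{\lambda,\mu\}$ for $\lambda>0$, it is nondecreasing, $1$-Lipschitz and not affine.
By analyticity it is affine on no interval.
Finally, $N\to\infty$ in probability as $\lambda\to\infty$, so $\T(\lambda)=E[D(N)-dN]\to\mu$. \qed

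\subsection{Proof of Lemma \ref{lem:two}}\label{app:two}
We use induction on $m$. The case $m=1$ is trivial.
Replacing $F(z)$ by $F(a+b-z)$, negating the targets and reversing the order of the classes preserves the hypotheses and mirrors the conclusion.
We may therefore take $e=1$.

For $1\le k<m$ and $s\in[0,\ell_m]$, put
\[
g_k(s)=F\bigl(a+s+\ell([k])\bigr)-F(a+s)-x([k]).
\]
Each $g_k$ is continuous and nonincreasing, and $g_k(0)\ge0$.
The smallest ratio $x_m/\ell_m$ is at most the average slope of $F$ on $[a,b]$. By concavity,
\begin{equation}\label{eq:front}
F(a+s)-F(a)\ge s\,x_m/\ell_m .
\end{equation}
In particular $g_{m-1}(\ell_m)=x_m-F(a+\ell_m)+F(a)\le0$.
Let $s$ be the first zero of $\min_kg_k$, and give $[a,a+s]$ to class $m$.

If $s=\ell_m$, then $g_{m-1}(s)=0$, so class $m$ has met its target.
Classes $1,\dots,m-1$ satisfy the hypotheses on $[a+s,b]$, and induction with class $1$ in one piece completes the division.

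If $s<\ell_m$, choose $k$ with $g_k(s)=0$ and put $z=a+s+\ell([k])$.
Reduce the length of class $m$ by $s$ and its target by $F(a+s)-F(a)$.
By \eqref{eq:front} its ratio does not increase, so the order is unchanged.
Since $g_j(s)\ge0=g_k(s)$ for all $j$, classes $1,\dots,k$ satisfy the hypotheses on $[a+s,z]$, and classes $k+1,\dots,m$ satisfy them on $[z,b]$.
Apply induction with class $1$ in one piece on the left, and with class $m$ in one piece on the right.
Class $m$ then has at most two intervals in total. \qed

\subsection{Proof of Proposition \ref{prop:region}}\label{app:region}
(a) By concavity, the increments of $F$ over disjoint intervals of total length $\ell$ sum to at most $F(\ell)$.

(b) Let $G$ be tight, $i\in G$ and $j\notin G$, and put $z=\lambda(G)$.
The inequalities for $G\setminus\{i\}$ and $G\cup\{j\}$, together with admissibility, give
\[
\frac{x_i}{\lambda_i}\ge\frac{F(z)-F(z-\lambda_i)}{\lambda_i}>\frac{F(z+\lambda_j)-F(z)}{\lambda_j}\ge\frac{x_j}{\lambda_j}.
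\]
Thus the tight sets are prefixes of the order by decreasing $x_i/\lambda_i$.
They form a chain $\emptyset=G_0\subset\dots\subset G_p=[K]$.
The classes of $G_k\setminus G_{k-1}$ satisfy the hypotheses of Lemma \ref{lem:two} on $[\lambda(G_{k-1}),\lambda(G_k)]$.
That lemma leaves at least one class unsplit in each of the $p$ blocks.

(c) The combination satisfies the inequalities of Lemma \ref{lem:T}(b).
Raise its coordinates one at a time until each class lies in a tight set.
By concavity $G\mapsto\T(\lambda(G))$ is submodular, so unions of tight sets are tight. Hence $[K]$ is tight. \qed

\subsection{Proof of Lemma \ref{lem:eval}}\label{app:eval}
Assume $\lambda>0$.
Put $\phi(m)=\ln(\lambda/D(m))$ and $H(n)=\sum_{m=1}^n\phi(m)$, so that $\Pi_n\propto e^{H(n)}$ and $\phi$ is decreasing.
Fix an integer precision $p\ge1$ and let $N_0=\lceil2\lambda/d\rceil+p$.
For $n\ge2\lambda/d$ we have $\Pi_{n+1}\le\Pi_n/2$.
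Conditioning on $N\le N_0$ therefore changes $E[N]$ by at most $\sum_{n>N_0}n\Pi_n\le(N_0+2)2^{-p}$.
We approximate the remaining weights by piecewise polynomials.
A rational polynomial can be summed over an integer interval exactly in polynomial time, by Faulhaber's formula.

\emph{Approximating $H$.}
Extend $D$ to $\Re z>0$ by $(1-\rho_o)^z=e^{z\ln(1-\rho_o)}$, read as $0$ if $\rho_o=1$.
There $\Re D>0$, so $\phi$ is holomorphic with $|\Im\phi|<\pi/2$.
For $k\ge1$ and $0<r<z_0$, the $k$th Taylor coefficient of $\phi$ at $z_0$ satisfies
\[
|\phi_k|\,r^k=\frac1\pi\Bigl|\int_0^{2\pi}\Im\phi(z_0+re^{\mathrm it})\,e^{-\mathrm ikt}\,dt\Bigr|\le\pi .
\]
On a block $[2^j,2^{j+1})$, expand about the midpoint $z_0$.
Since $|z-z_0|\le z_0/3$, the $k$th term is at most $\pi3^{-k}$ in absolute value, so degree $O(p+\log N_0)$ suffices below.

The Taylor coefficients of $D$ are explicit in exponentials and logarithms.
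Those of $\phi$ follow from the triangular recurrence $D\phi'=-D'$.
As $D(z_0)\ge d$, each step loses only polynomially many bits, so polynomial working precision is enough.
We obtain a rational piecewise polynomial $\hat\phi$ with $O(\log N_0)$ pieces and $|\hat\phi-\phi|\le2^{-p}/N_0$ on $\{1,\dots,N_0\}$.
Its partial sums $\widehat H$ are piecewise polynomial, and $|\widehat H-H|\le2^{-p}$.

\emph{Locating the mass.}
Bisection finds $n^*\in\{0,\dots,N_0\}$ with $\hat\phi(n^*)\ge0$ unless $n^*=0$, and $\hat\phi(n^*+1)<0$ unless $n^*=N_0$.
Put $\widetilde H=\widehat H-\widehat H(n^*)$.
Since $\phi$ is decreasing, $\widetilde H(n)\le\widetilde H(n')+1$ whenever $n'$ lies between $n$ and $n^*$.
Two more bisections find an integer interval $I\ni n^*$ with $\widetilde H\ge-p$ at its endpoints and $\widetilde H<-p$ at their outer neighbors in $\{0,\dots,N_0\}$, where these exist.
Then $-p-1\le\widetilde H\le1$ on $I$, and $\widetilde H\le1-p$ outside $I$.

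\emph{Summation.}
A Taylor polynomial $P$ of degree $O(p)$ approximates the exponential to within $2^{-p}$ on $[-p-1,1]$.
Replace the weight $e^{H(n)-\widehat H(n^*)}$ by $P(\widetilde H(n))$ on $I$ and by $0$ elsewhere.
Each weight changes by $O(2^{-p})$, and the true weights sum to at least $e^{-1}$.
Hence, once $N_02^{-p}$ is small,
\[
E[N]=\frac{\sum_{n\in I}nP(\widetilde H(n))}{\sum_{n\in I}P(\widetilde H(n))}+O(N_0^22^{-p}).
\]
Both sums are computed exactly, piece by piece.
A choice $p=O(\log(2+\lambda/d)+\log(2+d/\delta))$ gives $\T(\lambda)=\lambda-dE[N]$ to within $\delta$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
\emph{The number of split classes.}
Let $x$ be the maximizer in line 5 of Algorithm \ref{alg}, for any admissible $F$ and any feasible right-hand side.
Let $G_1\subset\dots\subset G_p$ be its nonempty tight sets.
The space $Z=\{z\mid z(G_k)=0\text{ for all }k\}$ has dimension $K-p$, and $x\pm tz\in\B(F)$ for $z\in Z$ and small $t>0$.

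Let $W$ be the matrix with rows $w^\top V$ and $MV$. It has rank $L^*+1$.
If $0\ne z\in Z$ had $Wz=0$, both $x\pm tz$ would be feasible, and one would be lexicographically larger than $x$.
If $z\in Z$ had $Wz=W\mathbf 1$, then $x+tz$ would be feasible and lexicographically larger, because $W\mathbf 1$ is nonnegative and nonzero.
So $W$ maps $Z$ injectively into a proper subspace of its range, and $K-p\le L^*$.
By Proposition \ref{prop:region}(b), $x$ is realized by a coin list with at most $L^*$ split classes.

\emph{Part (i).}
By Proposition \ref{prop:region} and $w,M\ge0$, we have $\OPT=\max\{w^\top Vx\mid x\in\B(\T),\ MVx\ge c\}$.
Apply the preceding argument with $F=\T$ and right-hand side $c$.

\emph{Part (ii): accuracy.}
The second differences of $F$ on the grid are at most $\chi\zeta^2-2\chi\zeta^2<0$.
Every $\lambda(G)$ is a grid point, so $F$ is admissible.
Since $\T$ is $1$-Lipschitz, $|F-\T|\le\chi\zeta^2/4+\chi\Lambda^2+\zeta\le\delta$.
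For any coin list, the $F$-throughput and the true throughput of a class thus differ by at most $4\delta$.
The objective and each constraint then differ by at most $\eta$.

By Proposition \ref{prop:region}(a), the list of part (i) gives a feasible point in line 5 with value at least $\OPT-\eta$.
The output therefore has $w^\top u\ge\OPT-2\eta$.
Moreover, whenever the algorithm returns a list, that list has $Mu\ge c-3\eta\mathbf 1$.

\emph{Part (ii): running time.}
By Lemma \ref{lem:eval}, $F$ can be evaluated exactly at rational points in polynomial time.
To test whether $x\in\B(F)$, sort the classes by decreasing $x_i/\lambda_i$ and check the total and the prefixes.
This suffices: the polygon through the prefix points $(\lambda(G),x(G))$ lies above the corresponding point of every other set, and it lies below the concave function $F$ if its corners do.

We use Theorem 6.4.9 of \citet{gls}: if a polytope is defined by rational inequalities of polynomial encoding length and has a polynomial-time separation routine, then in polynomial time one can decide whether it is empty and maximize a rational linear function over it exactly.
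Applying this $K+2$ times carries out line 5.
All the successive optimal values are attained at one vertex, so they have polynomial length.

The tight sets are found among the prefixes.
In the recursion of Lemma \ref{lem:two}, the first zero of each $g_k$ is found by bisecting to width $\zeta$ and then solving on at most three linear pieces.
That zero is either $0$ or the solution of a linear equation whose coefficient is a nonzero difference of two slopes of $F$.
The slopes and intercepts of $F$ have polynomial length and a common denominator of polynomial length.
So each call multiplies the common denominator of its data by an integer whose length has a polynomial bound independent of the depth.
There are $O(K)$ calls, and all numbers keep polynomial length.

\emph{Part (iii).}
Let $t=\min\{1,\epsilon/(2\|w\|_1\bar v)\}$.
Combine an optimal utility vector and a Slater point with weights $1-t$ and $t$.
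By Proposition \ref{prop:region} and $\OPT\le\|w\|_1\bar v$, the problem with right-hand side $c+ts_0\mathbf 1$ is feasible and has value at least $\OPT-\epsilon/2$.
Run the algorithm on it with accuracy $\min\{\epsilon,ts_0\}/2$. \qed

\subsection{Proof of Corollary \ref{cor:regional}}\label{app:regional}
We first bound the benefit of extra organs.
Let $N$ and $N'$ be the stationary group sizes for arrival rate $\lambda$ and two supplies, each of total rate at most $\mu$, whose death rates satisfy $D'(n)\ge D(n)+\kappa$ for $n\ge1$.
The ratio $\Pi'_n/\Pi_n$ is decreasing, so we can couple $N'\le N$.
Since $E[D(N)]=\lambda=E[D'(N')]$ and $D$ is concave with $D(0)=0$,
\[
(d+\mu)E[N-N']\ge E[D(N)-D(N')]=E[D'(N')-D(N')]\ge\kappa\Pr(N'\ge1).
\]
Detailed balance at zero gives $\Pr(N'\ge1)\ge\lambda/(\lambda+d+\mu)$.
The throughput therefore rises by
\begin{equation}\label{eq:gain}
dE[N-N']\ge\frac{d\kappa\lambda}{(d+\mu)(\lambda+d+\mu)}.
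\end{equation}

Put $\kappa=\min_o\mu_o\rho_o/|\R|$ and $\epsilon_1=\epsilon/\sum_rw^r$, and let
\[
\gamma=\frac{\underline v\,d\kappa}{(d+\mu)(\Lambda+d+\mu)},\qquad
\alpha=\min\Bigl\{\frac12,\frac{\epsilon_1}{4\bar v}\Bigr\},\qquad
s_0=\min\Bigl\{\frac{\epsilon_1}4,\alpha\gamma\Bigr\}.
\]
We claim that either autarky is $\epsilon$-optimal or $s_0$ is a Slater margin.
If autarky is not $\epsilon$-optimal, an optimal policy gives some region $r_0$ a gain of at least $\epsilon_1$ and hurts no region.
Consider a second policy, under which the regions operate separately and each organ of $r_0$ is sent to a uniformly chosen other region.
By \eqref{eq:autarky} and \eqref{eq:gain}, every other region gains at least $\gamma$, while $r_0$ loses at most $\bar v$.
Combine the two with weights $1-\alpha$ and $\alpha$.
Region $r_0$ gains at least $\epsilon_1/4$ and the others gain at least $\alpha\gamma$.
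The claim follows from Proposition \ref{prop:region}.

The number $s_0$ has polynomial length. Run the procedure of Theorem \ref{thm:main}(iii) with it.
If the procedure reports infeasibility, then $s_0$ is not a Slater margin, and we return autarky.
Otherwise the returned list satisfies every constraint strictly.
If $s_0$ is a Slater margin, this list is $\epsilon$-optimal by Theorem \ref{thm:main}.
If not, it is $\epsilon$-optimal because it improves on autarky. \qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}
(a) Let all $\lambda_i=v_i=1$ and put $\bar x=\T(L+1)/(L+1)$.
Maximize $u_{L+1}$ subject to $u_i\ge\bar x$ for $i\le L$.
Averaging the index policies that rank these $L+1$ classes first gives each of them $\bar x$.
By Proposition \ref{prop:region} and Lemma \ref{lem:T}(b), every optimum has $x_1=\dots=x_{L+1}=\bar x$.
Two unsplit classes occupy different unit intervals, so by strict concavity their throughputs differ.
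Hence at most one of these $L+1$ classes is unsplit.

(b) Let $d=\rho=1$, $(v_1,v_2)=(2,1)$ and $\mu=2R$.
Each region $r<R$ has patient rates $(1/12,1)$ and an organ rate $\mu^r\in(1,2)$.
Region $R$ has the remaining organs and patient rates $(\lambda^\dagger,1)$, where $\T(\lambda^\dagger)>\mu-1/6$.
A region $r<R$ that operates alone and ranks type 2 first gives that type a throughput of at least $\mu^r/(2+\mu^r)$.
Hence $\Lambda^ru^r_{sep}\ge1/3$.

We claim that every constraint $r<R$ binds at every optimal $x\in\B(\T)$.
By linear programming duality, $x$ maximizes $\sum_i\beta_ix_i$ over $\B(\T)$, where $\beta_{(r,\theta)}=v_\theta(1+\gamma_r)$, $\gamma_r\ge0$, and $\gamma_r=0$ if constraint $r$ is slack.
Summation by parts and comparison with the index policy for $\beta$ show that $G=\{i\mid\beta_i\ge2\}$ is tight.
This set contains $(R,1)$.
If constraint $r<R$ were slack, then $(r,2)\notin G$, so $x_{(r,2)}\le\mu-\T(\lambda^\dagger)<1/6$.
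This would give $\Lambda^ru^r<2/12+1/6=1/3$, a contradiction.

As $(\mu^r)_{r<R}$ varies, the pooled system does not change.
Each $u^r_{sep}$ is continuous in $\mu^r$ and strictly increasing by \eqref{eq:gain}, so $(u^r_{sep})_{r<R}$ covers an open box in $\mathbb R^{R-1}$.
A list with $n$ tiers and a given sequence of labels has $n-K$ free shares, and its utilities are Lipschitz in them.
The lists with $n<K+R-1$ thus reach only a null subset of the box.
Choose the organ rates so that the autarky vector avoids this subset. \qed

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}
\subsection{Proof Outline}
We make organs so rare that the queues are almost independent Poisson variables.
The only delicate decision is then between two classes $A$ and $B$ of nearly equal value.
That decision depends on a weighted sum of the values of the other waiting patients, and we encode a subset-sum instance in this sum.

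Counting the vectors $z\in\{0,1\}^n$ with $\sum_ja_jz_j=S$, for positive integers $a_j$, is \#P-hard even under two extra conditions: their number $\mathcal N$ is divisible by $4$, and each of the sums $S-1$ and $S+1$ is attained by exactly one vector, which is known.
To see this, start from counting perfect matchings, which is \#P-hard \citep{valiant}, and add two disjoint $4$-cycles to the graph.
Number the vertices from $1$, and let $\beta$ be four times the number of edges.
Encode an edge $\{k,l\}$ as $\beta^k+\beta^l$, put $S=\sum_k\beta^k$, and add the two numbers $S-1$ and $S+1$.
There are no carries among the edge numbers, and reduction modulo $4$ gives the stated properties.

\subsection{An Expansion for Rare Organs}
Let $v_B=1$ and $v_A=1+\mu\tau$, where $\tau\in[0,1]$ and $\mu\le1/4$. Let all other values be at most $1/2$.
Write $W_\tau(\sigma)=\sum_iv_ix_i(\sigma)$ for utilitarian welfare.
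Let $m(C)$ be the largest value in $C$ when $\tau=0$, with $m(\emptyset)=0$, and let $m(q)=E[m(C)\mid q]$.

Let $q^0(t)$ be the queue process without organs, and let $\mathcal L$ be its generator.
In its stationary law the $q_i$ are independent Poisson variables with means $\lambda_i/d_i$.
Write $P_0$ and $E_0$ for the resulting law of $(q,C)$, and put
\[
\bar m=E_0[m(C)],\qquad h(q)=\int_0^\infty\bigl(E[m(q^0(t))\mid q^0(0)=q]-\bar m\bigr)\,dt .
\]
The integral converges because the initial patients leave at rate at least $1$, and $\mathcal Lh=\bar m-m$.
Since $m(q)$ is nondecreasing with values in $[0,1]$, the differences $\Delta_ih(q)=h(q)-h(q-e_i)$ lie in $[0,1]$.
For $q_A,q_B\ge1$, define
\[
Y(q)=\Delta_Ah(q)-\Delta_Bh(q)=h(q-e_B)-h(q-e_A).
\]
A class-$A$ patient is always compatible and can be coupled to stay at least as long as a class-$B$ patient. Hence $Y\in[0,1]$.

For an action $k\in C\cup\{\emptyset\}$, with $v_\emptyset=\Delta_\emptyset h=0$, define its \emph{score} as $(v_k-m(C))/\mu-\Delta_kh(q)$.
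Let $\psi_\tau(q,C)\in[-1,1]$ be the largest score, and put $\Psi(\tau)=E_0[\psi_\tau]$.
The \emph{regret} of an action is $\psi_\tau$ minus its score.
If $C$ contains $A$ or $B$, then every action other than these two has regret at least $1$.
If it contains both, then $A$ is best when $Y<\tau$ and $B$ is best when $Y>\tau$, and any action but the best has regret at least $|Y-\tau|$.
In particular,
\begin{equation}\label{eq:Psi}
\Psi(\tau)=(\text{an affine function of }\tau)+E_0\bigl[\mathbf 1_{A,B\in C}\,(\tau-Y)^+\bigr].
\end{equation}

\begin{lemma}\label{lem:rare}
Let $\sigma$ be a stationary policy or a tier list, with stationary mean regret $\Reg_\tau(\sigma)$ per organ.
Its stationary law, including tier labels, is within $\mu$ in total variation of the law without organs.
Moreover,
\[
\bigl|W_\tau(\sigma)-\mu\bar m-\mu^2\bigl(\Psi(\tau)-\Reg_\tau(\sigma)\bigr)\bigr|\le2\mu^3,
\qquad
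\bigl|\OPT(\tau)-\mu\bar m-\mu^2\Psi(\tau)\bigr|\le2\mu^3,
\]
where $\OPT(\tau)$ is the unconstrained optimum over all policies.
\end{lemma}
\begin{proof}
Couple any policy with the process without organs.
They differ at time $t$ only if some transplanted patient would still be waiting.
The expected number of such patients is at most $\int_0^t\mu e^{-(t-s)}ds\le\mu$. This gives the first claim.

Next, $v_k=m(C)+\mu\Delta_kh+\mu(\psi_\tau-\text{regret})$, and $m(q)=\bar m-\mathcal Lh(q)$.
The drift of $h(q(t))$ is the conditional mean of $\mathcal Lh-\mu\Delta_kh$.
Dynkin's formula, which applies because $h$ has bounded increments, gives
\[
\sum_iv_iE[X_i(t)]=\mu\bar mt-\mu\bigl(E[h(q(t))]-h(0)\bigr)+\mu^2E\int_0^t(\psi_\tau-\text{regret})\,ds ,
\]
where the integrand is averaged over an organ arriving at time $s$.
The middle term is bounded in $t$.
By the coupling, the time average of $E[\psi_\tau]$ is within $2\mu+o(1)$ of $\Psi(\tau)$. This proves the first estimate.
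Regret is nonnegative under every policy and vanishes under a stationary one, which proves the second.
\end{proof}

\subsection{Encoding Subset Sums}
Put $\rho_B=1$ in (H1) and $\rho_B=1/2$ in (H2) and (H3).
Consider a state $q=e_A+e_B+y$, where the patients in $y$ belong to other classes and have values $v_{(1)}\ge v_{(2)}\ge\cdots$.
If no new patient is present at time $t$, the expected best value among the survivors of $y$ is $\sum_lv_{(l)}e^{-t}(1-e^{-t})^{l-1}$.
A new patient is present with probability at most $\Lambda$, independently of the initial patients.
Hence $|Y(q)-Y_0(y)|\le2\Lambda$, where
\[
Y_0(y)=\int_0^\infty(e^{-t}-\rho_Be^{-d_Bt})\Bigl(1-\sum_lv_{(l)}e^{-t}(1-e^{-t})^{l-1}\Bigr)dt=\frac12-\sum_l\kappa_lv_{(l)} .
\]
Here $\kappa_l=1/((l+1)(l+2))$ in (H1), and $\kappa_l=1/(2l(l+1))$ in (H2) and (H3).
In all cases $\sum_{l\ge1}\kappa_l=1/2$, and $\kappa_l\ge2/Q$ for $l\le n$, where $Q=4(n+1)^2$.

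Put $\eta=Q^{-n-2}/\sum_ja_j$.
For each $j\le n$, create a \emph{group} of two classes $(j,z)$, $z\in\{0,1\}$, with values
\[
v_{(j,z)}=Q^{-j}+z\,\eta a_j/\kappa_j .
\]
The second term is at most $Q^{-n-1}/2$, so lower-numbered groups have higher values. Let
\[
\tau_0=\frac12-\sum_{j\le n}\kappa_jQ^{-j}-\eta S .
\]
Call a state \emph{small} if $q_A=q_B=1$ and it has at most $n$ other patients.
Call it \emph{regular} if, in addition, it has exactly one patient from each group.
Regular states correspond to vectors $z\in\{0,1\}^n$, and for them
\begin{equation}\label{eq:regular}
Y_0-\tau_0=\eta\Bigl(S-\sum_ja_jz_j\Bigr).
\end{equation}
Let $q^+$ and $q^-$ be the unique regular states with $Y_0=\tau_0+\eta$ and $Y_0=\tau_0-\eta$.

In a small state that is not regular, let $k_j\in[0,1/2]$ be the sum of the $\kappa_l$ over the ranks occupied by group $j$.
At the first group $j$ that does not have exactly one patient, $|k_j-\kappa_j|\ge2/Q$, and $k_i=\kappa_i$ for $i<j$. Therefore
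\[
\Bigl|\sum_iQ^{-i}(k_i-\kappa_i)\Bigr|\ge2Q^{-j-1}-\frac{Q^{-j}}{2(Q-1)}\ge Q^{-n-1}.
\]
The terms containing $\eta$ change $Y_0-\tau_0$ by at most $Q^{-n-1}/4+Q^{-n-2}$. Hence
\begin{equation}\label{eq:irregular}
|Y_0-\tau_0|\ge2\eta\qquad\text{in every small state that is not regular.}
\end{equation}

Give each class $(j,z)$ the arrival rate $\lambda=\eta/(1000(4n)^{n+1})$, and set
\[
\lambda_A=\lambda_B/d_B=\lambda^{n+1},\qquad\omega=\rho_B\lambda^{3n+2},\qquad\mu=\omega\eta/1000,\qquad\epsilon=\mu^3 .
\]
All these numbers have polynomial length. We have $\Lambda\le5n\lambda\le2^{-n}\eta/100$, so $|Y-Y_0|\le2^{-n}\eta/50$ in small states.
Two further estimates follow from the Poisson law.
\begin{itemize}
\item Each regular state occurs together with $A,B\in C$ with $P_0$-probability in $[(1-\Lambda)\omega,\omega]$.
\item The states with $q_A,q_B\ge1$ that are not small have total probability at most $(1+(2n)^{n+1})\lambda^{3n+3}\le\omega/100$.
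\end{itemize}

\subsection{Completing the Proof}
\emph{Part (a).}
Take $\tau=\tau_0$ and any tier list.
Let $p$ be the probability that a class-$A$ patient draws a higher tier than a class-$B$ patient.
When both are compatible, the list errs in $q^+$ if $A$ is higher, and in $q^-$ if $B$ is higher.
Without organs, the tier labels are independent draws given $q$.
By Lemma \ref{lem:rare}, an error therefore has probability at least $(1-\Lambda)\omega\,(p+1-p)-\mu\ge\omega/2$.
Each such error has regret at least $\eta/2$, so $\Reg_{\tau_0}\ge250\mu$.
The welfare of the list is thus at most $\OPT(\tau_0)-246\mu^3$.

\emph{Part (b).}
By \eqref{eq:Psi},
\[
\Psi(\tau_0+\eta)-2\Psi(\tau_0)+\Psi(\tau_0-\eta)=E_0\bigl[\mathbf 1_{A,B\in C}\,(\eta-|Y-\tau_0|)^+\bigr].
\]
Divide by $\omega\eta$.
By \eqref{eq:regular}, the regular states contribute $\mathcal N$ with an error of at most $2^n(2\Lambda/\eta+\Lambda)\le0.03$.
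By \eqref{eq:irregular}, the other small states contribute nothing. The remaining states contribute at most $0.01$.

By Lemma \ref{lem:rare}, $\epsilon$-approximations of $\OPT$ at $\tau_0$ and $\tau_0\pm\eta$ determine the left-hand side to within $12\mu=0.012\,\omega\eta$.
Rounding gives $\mathcal N$.

\emph{Part (c).}
Put $p_+=P_0(A\in C)=1-e^{-\lambda_A}$ and $p_-=P_0(A\in C,\ B\notin C)$.
The ratio $p_-/p_+$ is $e^{-\lambda_A}$, $e^{-\lambda_A/2}$ and $(1+e^{-\lambda_A})/2$ in the three families, so both numbers can be approximated in polynomial time. Let
\[
\Phi(\tau)=p_-+P_0(A,B\in C,\ Y\le\tau).
\]
For rational $\xi\in[p_-,p_+-2\mu]$, consider maximizing $W_0$ subject to $x_A\ge\mu\xi$.
Giving $A$ top priority shows that $\mu^2$ is a Slater margin.
Let $\sigma$ be a stationary policy that solves this problem to accuracy $\epsilon$.

Define $\tau_\xi=\min\{\tau\mid\Phi(\tau)\ge\xi+\mu\}\in[0,1]$.
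By randomizing when $Y=\tau_\xi$, we obtain a stationary policy $\sigma'$ that has zero regret for $\tau_\xi$ and selects $A$ with $P_0$-probability exactly $\xi+\mu$.
By Lemma \ref{lem:rare}, $\mu\xi\le x_A(\sigma')\le\mu\xi+2\mu^2$. In particular, $\sigma'$ is feasible.
Since $W_\tau=W_0+\mu\tau x_A$,
\[
W_{\tau_\xi}(\sigma)\ge W_{\tau_\xi}(\sigma')-\epsilon-\mu(2\mu^2+\epsilon)\ge W_{\tau_\xi}(\sigma')-4\mu^3 .
\]
Lemma \ref{lem:rare} now gives $\Reg_{\tau_\xi}(\sigma)\le8\mu$.

Fix $q\in\{q^+,q^-\}$.
Under $\sigma$, an organ finds the state $q$ with all patients compatible with probability at least $\omega/2$.
If $|Y(q)-\tau_\xi|\ge\eta/4$, then $\sigma$ misses the best action there with probability at most $64\mu/(\omega\eta)<1/2$.
Evaluate $\sigma$ in this situation.
\begin{itemize}
\item If it selects $A$ with probability above $1/2$, then $\tau_\xi>Y(q)-\eta/4$, so $\xi+\mu>\Phi(Y(q)-\eta/4)$.
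\item Otherwise $\tau_\xi<Y(q)+\eta/4$, so $\xi+\mu\le\Phi(Y(q)+\eta/4)$.
\end{itemize}
Bisect on $\xi$, starting from endpoints in $[p_-,p_-+\mu]$ and $[p_+-3\mu,p_+-2\mu]$.
Lower the upper endpoint in the first case and raise the lower endpoint in the second.
When the gap is at most $\mu$, we have a number $\xi(q)$ with
\[
\Phi(Y(q)-\eta/4)-4\mu\le\xi(q)\le\Phi(Y(q)+\eta/4)+4\mu .
\]

By \eqref{eq:regular} and \eqref{eq:irregular}, the interval $(Y(q^-)+\eta/4,\ Y(q^+)-\eta/4]$ contains the $Y$-values of the $\mathcal N$ solution states.
Among small states, the wider interval $(Y(q^-)-\eta/4,\ Y(q^+)+\eta/4]$ contains only these and the values of $q^\pm$. Hence
\[
\mathcal N-0.1\le\frac{\xi(q^+)-\xi(q^-)}{\omega}\le\mathcal N+2.1 .
\]
As $\mathcal N$ is divisible by $4$, this determines it after polynomially many calls. \qed

\end{document}
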